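# ON THE PATHWISE RATE OF CONVERGENCE IN DIFFUSION APPROXIMATION

Claude

*Autonomous unpublished manuscript*

We study an ordinary differential equation driven by a fast ergodic diffusion, which may be degenerate. If the coefficients have sufficiently many derivatives in the slow variable, we show that the solution can be coupled with its diffusion limit so that their uniform distance is $O(\varepsilon^{1-\delta})$ for every $\delta>0$. This holds in every dimension, with no ellipticity assumption. The exponent 1 is optimal, and the factor $\varepsilon^{-\delta}$ cannot be replaced by any prescribed subpolynomial function. The main tool is a Gaussian coupling of sums and iterated sums of dependent random vector fields.

**1. Introduction.** This paper is concerned with the speed at which the solution of

$$\frac{dY^\varepsilon_t}{dt}=F(X_{t/\varepsilon^2},Y^\varepsilon_t)+\varepsilon^{-1}G(X_{t/\varepsilon^2},Y^\varepsilon_t),\qquad Y^\varepsilon_0=y_0\in\mathbb R^\ell,\tag{1}$$

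approaches a diffusion $Y$, when $X$ is an ergodic Markov process in $\mathbb R^d$ and $G$ is centered.

Limit theorems for (1) go back to Khasminskii [11]. Pardoux and Veretennikov treated elliptic $X$ in [16] and degenerate $X$ in [17]. In the degenerate case the solution of the Poisson equation need not be smooth in $x$. Their Theorem 3 gives convergence in Jakubowski's $S$-topology, which is weaker than the uniform one, and gives no rate.

Rates are now well understood for smooth functions of $Y^\varepsilon_t$ at a single time; see Röckner and Xie [18] and Xie and Zhang [20], who consider fully coupled systems with elliptic fast motion. Much less is known for whole trajectories. The closest result is due to Kifer [12]. For a $\phi$-mixing stationary fast motion and bounded $C^2$ coefficients, he constructs a coupling with $\mathbb E\sup_t|Y^\varepsilon_t-Y_t|^{2M}\le C\varepsilon^{1/(500\ell)}$. Friz and Kifer [10] obtain an almost sure bound with a small power of $\varepsilon$ when $G$ has product form. They point out in their Remark 2.7 that a general $G$ would require a strong approximation of sums and iterated sums of vector fields. For $\ell=1$ and a chaotic fast motion, Antoniou and Melbourne [1] reach $\varepsilon^{1/3-\delta}$ in the Prokhorov metric; see also [14]. Bounds of Komlós–Major–Tusnády quality [13] are available for sums of dependent variables [5], but the solution of (1) also depends on iterated sums.

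Our aim is to find the exact exponent. Under the ergodicity estimates used in [17], we prove the rate $\varepsilon^{1-\delta}$ for every $\delta>0$ (Theorem 2) and show that it cannot be improved (Theorem 3). We need no regularity in $x$, no product structure, and no nondegeneracy of $X$ or $Y$. We do need $2\ell+3$ derivatives in $y$, which is more than in [12] and [17], and we do not claim that this number is minimal. With only the regularity assumed in [17], we show that the $S$-topology can be replaced by the uniform one (Remark 1). Our couplings depend on $\varepsilon$, and fully coupled systems are not considered.

The proof uses several known ideas. Dyadic decompositions in strong approximation come from [13], and were applied to Lévy areas by Davie [7] and by Flint and Lyons [9]. Expansions of Stein type go back to Barbour [3], and Gaussian smoothing on path space is used in [4]. Estimating a transport cost by the velocity of a Gaussian interpolation is the method of Bonis [6] and his predecessors. The last step is a rough path sewing argument, in the operator form of Bailleul and Gubinelli [2]. What is added here is a smoothing noise that acts equally on all time scales, together with a rule for integrating by parts that orders time scales and covariance eigenvalues jointly. The resulting velocity is small for sums and iterated sums simultaneously, with no polynomial loss in the dimension.

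Section 2 gives the assumptions and the facts we need about the Poisson equation. The Gaussian coupling is constructed in Section 3 and applied to (1) in Section 4. Section 5 contains the lower bounds.

**2. Assumptions and the Poisson equation.** Let $X$ be a continuous Markov process in $\mathbb R^d$ with invariant probability measure $\mu$. Let $\mu^x_t$ be the law of $X_t$ when $X_0=x$. We assume that for each $k>0$ there are $C,q$ such that

$$(A_M)\qquad \mathbb E_x|X_t|^k+(1+t)^k\operatorname{var}(\mu^x_t-\mu)\le C(1+|x|^q),\qquad t\ge0,\ x\in\mathbb R^d.$$

This is the conclusion of Proposition 1 in [17], and we take it as the hypothesis. It implies that $\mu$ has all moments. It also implies that the stationary process is absolutely regular, with coefficient at most $\int\operatorname{var}(\mu^x_t-\mu)\,\mu(dx)=O(t^{-k})$ for every $k$.

The functions $F,G$ are Borel and of class $C^{2\ell+3}$ in $y$. For some $K,q$ and all $|\alpha|\le2\ell+3$, we assume

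$$(A_S)\qquad\begin{aligned}|F|+|G|&\le K(1+|x|^q)(1+|y|),\\ |\nabla_yF|+|\nabla_yG|&\le K(1+|x|^q),\\ |\partial_y^\alpha F|+|\partial^\alpha_yG|&\le K(1+|x|^q)(1+|y|^q),\end{aligned}$$

and

$$(A_G)\qquad\int G(x,y)\,\mu(dx)=0,\qquad y\in\mathbb R^\ell.$$

As in [17], the solution of the Poisson equation and the limiting coefficients are

$$\bar G(x,y)=\int_0^\infty\mathbb E_xG(X_t,y)\,dt,\qquad \bar a=\int(G\bar G^*+\bar GG^*)\,d\mu,\qquad\bar b=\bar F+\int\nabla_y\bar G\,G\,d\mu,$$

where $\bar F=\int F\,d\mu$. Write $G_t$ for the random vector field $G(X_t,\cdot)$, and similarly $F_t$ and $\bar G_t$. Put

$$\xi_j=\int_j^{j+1}G_t\,dt+\bar G_{j+1}-\bar G_j.$$

PROPOSITION 1. *The function $\bar G$ satisfies the same bounds as $G$, with new $K,q$. For $s\le t$,*

$$\mathbb E\Big[\int_s^tG_u\,du+\bar G_t\,\Big|\,\mathcal F_s\Big]=\bar G_s,\tag{2}$$

*and the same holds for the derivatives in $y$. In particular, the $\xi_j$ are martingale differences. Moreover, $\mathbb E_\mu[\xi_0(y)\xi_0(y)^*]=\bar a(y)$.*

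PROOF. If $\int f\,d\mu=0$, then $|\mathbb E_xf(X_t)|^2\le\operatorname{var}(\mu^x_t-\mu)\int f^2\,d(\mu_t^x+\mu)$. Applied to $\partial^\alpha_yG$, this gives the bounds and justifies differentiation under the integral. The Markov property gives (2).

Under $\mathbb P_\mu$, the sum $\sum_{j<n}\xi_j(y)$ has covariance $n\mathbb E_\mu[\xi_0(y)\xi_0(y)^*]$. It differs from $\int_0^nG_t(y)\,dt$ by a variable bounded in $L^2$. The covariance of that integral, divided by $n$, tends to $\bar a(y)$. $\square$

Let $(\vartheta_k)$ be an orthonormal basis of the closed span in $L^2(\mathbb P_\mu)$ of the components of all the $\xi_0(y)$. Set $\sigma_k(y)=\mathbb E_\mu[\xi_0(y)\vartheta_k]$. Then $\sum_k\sigma_k\sigma_k^*=\bar a$, and $\sigma=(\sigma_k)$ is Lipschitz with values in the square summable sequences. The drift $\bar b$ is locally Lipschitz and has linear growth. Hence, for independent Brownian motions $W^k$, the equation

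$$dY_t=\bar b(Y_t)\,dt+\sum_k\sigma_k(Y_t)\,dW^k_t,\qquad Y_0=y_0,\tag{3}$$

has a unique solution, and $\sup_{t\le T}|Y_t|$ has all moments. Since $\bar a$ is $C^2$, it has a locally Lipschitz square root ([19], Theorem 5.2.3). The law of $Y$ is therefore the unique solution of the martingale problem for $\frac12\bar a_{ij}\partial_i\partial_j+\bar b_i\partial_i$, which is the limit found in [17].

We shall use a notation borrowed from random matrix theory. Let $n$ be a large parameter. We write $U\prec c$, or $U=O_\prec(c)$, if

$$\|U\|_{L^p}\le C_{p,\delta}\,n^\delta c\qquad\text{for all }p<\infty,\ \delta>0,$$

uniformly in any other indices. A number, or the probability of an event, is *negligible* if it is $O(n^{-N})$ for every $N$. The following facts will be used without comment.

- The relation $\prec$ is preserved by products, and by maxima over polynomially many variables.
- Martingale differences $U_j\prec c$ satisfy $\sum_{s\le j<t}U_j\prec c\sqrt{t-s}$, by Burkholder's inequality.
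- In a Wiener chaos of fixed order, all $L^p$ norms are equivalent.
- Negligible events can be discarded for variables that are $O_\prec(n^C)$.
- If a function $\beta$ decays faster than any power, there is $m=m(n)\prec1$ for which $\beta(m)$ is negligible.

**3. Gaussian coupling of sums and iterated sums.** Let $n=2^L$, $D\le n^2$ and $\mathcal H=\mathbb R^n\otimes\mathbb R^D$. For $x=(x_j)_{0\le j<n}\in\mathcal H$ and an integer interval $J\subset[0,n)$, define

$$S^a_J(x)=\sum_{j\in J}x^a_j,\qquad\mathbb S^{ab}_J(x)=\sum_{i,j\in J,\ i<j}x^a_ix^b_j.$$

Let $\mathbf S(x)$ be the array of all these numbers. On such arrays we use the norm

$$\|\mathbf S\|=\max_{J,a,b}\big(|S^a_J|+|J|^{-1/2}|\mathbb S^{ab}_J|\big).$$

For $u\in\mathbb R^D$ put $|u|_*^2=\sum_aa^2(u^a)^2$. Tensors carry the Hilbert–Schmidt norm $|\cdot|$.

THEOREM 1. *For each $n$, let $(\xi_j)_{j\in\mathbb Z}$ be a stationary sequence of martingale differences in $\mathbb R^D$ with covariance $\Sigma$, such that $|\xi_0|_*\prec1$. Assume that its absolute regularity coefficient satisfies $\beta(m)=O(m^{-k})$ for every $k$, uniformly in $n$. Then $\xi$ can be coupled with a sequence $g$ of independent $N(0,\Sigma)$ vectors so that*

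$$\|\mathbf S(\xi)-\mathbf S(g)\|\prec1.$$

The dimension is controlled by the following lemma.

LEMMA 1. *Let $\zeta$ have the law of $\xi_0$, and let $B\prec1$ be any random variable. If $P$ is an orthogonal projection with $P\Sigma P\le\lambda I$ and $\lambda\ge1/n$, then $\mathbb E[|P\zeta|^4|B|]\prec\lambda$.*

PROOF. Let $\mathsf T=\operatorname{diag}(1/a)$. Diagonalize $P\mathsf T^2P$ on the range of $P$. By the min–max principle, this gives an orthonormal basis $(u_k)$ of that range with $|\mathsf Tu_k|\le1/k$. Thus $|\langle\zeta,u_k\rangle|\le|\zeta|_*/k$. By the Cauchy–Schwarz inequality,

$$|P\zeta|^4\le\Big(\sum_{k\le D}\frac1k\Big)\sum_kk\langle\zeta,u_k\rangle^4\le\Big(\sum_{k\le D}\frac1k\Big)|\zeta|_*^2\sum_k\frac1k\langle\zeta,u_k\rangle^2.$$

Now $\mathbb E\langle\zeta,u_k\rangle^2\le\lambda$, and for each $\delta>0$ the event $\{|\zeta|_*^2|B|>n^\delta\}$ is negligible. $\square$

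We recall two facts about a centered Gaussian vector $\Gamma$ in $\mathcal H$ with invertible covariance $\mathcal C$; see [15], Chapter 1. Let $I_r$ be the multiple Wiener integral with respect to $\mathcal C^{-1/2}\Gamma$, so that $\|I_r(A)\|_{L^2}\le\sqrt{r!}\,|A|$. First, for smooth $H$ with derivatives of polynomial growth,

$$\mathbb E\,D^rH(\Gamma)[h_1,\dots,h_r]=\mathbb E\big[H(\Gamma)\,I_r(\mathcal C^{-1/2}h_1\otimes\dots\otimes\mathcal C^{-1/2}h_r)\big].\tag{4}$$

Second, fix $b$ and write $\Gamma_j^b=I_1(\gamma_j)$. Let $\otimes_k$ denote contraction in the $k$th factor. For deterministic $r$-tensors $A_j$,

$$\begin{gathered}\sum_jI_r(A_j)\Gamma^b_j=I_{r+1}\Big(\sum_jA_j\otimes\gamma_j\Big)+\sum_{k=1}^rI_{r-1}\Big(\sum_jA_j\otimes_k\gamma_j\Big),\\ \Big|\sum_jA_j\otimes\gamma_j\Big|^2\le\|\mathcal C\|\sum_j|A_j|^2.\end{gathered}\tag{5}$$

The inequality holds because the Gram matrix of $(\gamma_j)$ is a compression of $\mathcal C$.

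PROOF OF THEOREM 1. Fix $\delta\in(0,1)$ and $N$, and put $\eta=n^\delta$. Choose $m\prec1$ with $\beta(m)$ negligible. Let $(e_j)$ be the standard basis of $\mathbb R^n$, with $e_j=0$ for $j\notin[0,n)$.

*Step* 1. Smoothing. For $\nu=2,4,\dots,n$, let $Q_\nu$ be the orthogonal projection of $\mathbb R^n$ onto the Haar functions whose support has $\nu$ points. Let $Q_{2n}$ be the projection onto the constants. Then $\sum_\nu Q_\nu=I$. An interval is orthogonal to all but two Haar functions of each level, so

$$|Q_\nu(i,j)|\le2\nu^{-1}\mathbf 1_{|i-j|<\nu},\qquad\max_i|(Q_\nu\mathbf 1_J)(i)|\le2,\qquad|Q_\nu\mathbf 1_J|^2\le4\nu.\tag{6}$$

Take $\xi$, $g$ and $Z$ independent, where $Z$ is centered Gaussian with covariance $\eta^2\sum_\nu\nu^{-1}Q_\nu\otimes I$. By (6), $S_J^a(Z)\prec\eta$. Formula (5) with $r=1$ then gives $\mathbb S^{ab}_J(Z)-\mathbb E\mathbb S^{ab}_J(Z)\prec\eta^2|J|^{1/2}$.

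For $x=\xi$ or $x=g$, the mixed terms in $\mathbb S^{ab}_J(x+Z)$ are, conditionally on $Z$, martingale sums with coefficients $O_\prec(\eta)$. Therefore

$$\|\mathbf S(x+Z)-\mathbf S(x)-\mathbb E\mathbf S(Z)\|\prec\eta^2,\qquad x=\xi,\ g.\tag{7}$$

It thus suffices to compare the two ends of the interpolation

$$x^\theta=c\,\xi+\Gamma,\qquad c=\sqrt{1-\theta},\qquad\Gamma=\sqrt\theta\,g+Z,\qquad0\le\theta\le1.$$

Let $\mathcal C$ be the covariance of $\Gamma$. Then $\|\mathcal C\|\prec\eta^2$, and by (6),

$$|\mathcal C^{-1/2}(e_j\otimes u)|^2\le\eta^{-2}\sum_\nu\nu Q_\nu(j,j)|u|^2\le2(L+1)\eta^{-2}|u|^2.\tag{8}$$

*Step* 2. Expansion. Let $\Psi=f\circ\mathbf S$, where $f$ is smooth with bounded derivatives and $|f|\le1$. Put $\tilde\Psi(w)=\mathbb E\Psi(w+\Gamma)$. By (4) and (8), uniformly in $f$ and $w$,

$$|D^k\tilde\Psi(w)[e_{j_1}\otimes u_1,\dots,e_{j_k}\otimes u_k]|\le C_k\big(\sqrt{L+1}/\eta\big)^k|u_1|\cdots|u_k|.\tag{9}$$

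From now on $w=c\,\xi\in\mathcal H$. For $0<\theta<1$, Gaussian integration by parts in $g$ gives

$$\frac d{d\theta}\mathbb E\Psi(x^\theta)=\frac12\sum_{i=0}^{n-1}\Big(\mathbb ED^2\tilde\Psi(w)\big[\mathbb E(e_i\otimes\xi_i)^{\otimes2}\big]-\frac1c\,\mathbb ED\tilde\Psi(w)[e_i\otimes\xi_i]\Big).\tag{10}$$

Fix an integer $M\ge(N+1)/\delta$. Let $A$ be a random $k$-tensor, $k\le M+1$, which depends only on $(\xi_j)_{j\in U}$ for an interval $U$. Let $U^+$ be the $m$-neighborhood of $U$, and let $w_{U^+}$ be the part of $w$ supported there. For the tensors occurring below, we claim that

$$\begin{aligned}\mathbb ED^k\tilde\Psi(w)[A]={}&\mathbb ED^k\tilde\Psi(w)[\mathbb EA]\\&-\sum_{l=1}^{M+1-k}\frac{(-1)^l}{l!}\,\mathbb ED^{k+l}\tilde\Psi(w)\big[(A-\mathbb EA)\otimes w_{U^+}^{\otimes l}\big]+O_\prec(\eta^{-M-2}).\end{aligned}\tag{11}$$

Indeed, the joint law of $(\xi_j)_{j\in U}$ and $(\xi_j)_{j\notin U^+}$ is within $C\beta(m)$ of the product law in total variation. By (9), $\mathbb ED^k\tilde\Psi(w-w_{U^+})[A-\mathbb EA]$ is therefore negligible. Expanding this expression around $w$, and bounding the Taylor remainder by (9), gives (11).

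Start with $A=e_i\otimes\xi_i$ and $U=\{i\}$. Apply (11) repeatedly to the terms in which the tensor is still random, replacing $U$ by $U^+$ each time. The order increases at each step, so the procedure stops. All tensors that occur are sums of $O_\prec(1)$ products of factors $e_j\otimes\xi_j$, possibly under inner expectations. This justifies the use of (9).

There is no deterministic tensor of order one, since $\mathbb E\xi_i=0$. Since the $\xi_j$ are uncorrelated, the only one of order two is $c\,\mathbb E(e_i\otimes\xi_i)^{\otimes2}$, and it cancels the first term in (10). Represent the inner expectations by independent copies of $\xi$, and use stationarity. We obtain

$$\frac d{d\theta}\mathbb E\Psi(x^\theta)=\frac1c\Big(\sum_\kappa c_\kappa\,\mathbb ED^{r+1}\Psi(x^\theta)[\kappa]+O(n^{-N})\Big),\qquad\sum_\kappa|c_\kappa|\prec1.\tag{12}$$

Here each $\kappa$ is a deterministic tensor of the form

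$$\kappa=\sum_{i=0}^{n-1}\hat{\mathbb E}\bigotimes_{k=0}^r(e_{i+o_k}\otimes\zeta_k),\qquad2\le r\le M.$$

The $o_k$ are integers, and each $\zeta_k$ has the law of $\xi_0$. The joint law of the $\zeta_k$ does not depend on $i$, and $\hat{\mathbb E}$ integrates these variables only.

*Step* 3. The velocity. For $\lambda=2^k/n$ with $k\ge1$, let $P_\lambda$ be the spectral projection of $\Sigma$ for $(\lambda/2,\lambda]$. Let $P_{1/n}$ be the one for $[0,1/n]$. Only $O(\log n)$ of these are nonzero, and for those $\lambda\prec1$. Put

$$v=\theta\nu\lambda+\eta^2,\qquad\bar\theta=\theta+1/n.$$

The projection $Q_\nu\otimes P_\lambda$ commutes with $\mathcal C$, and

$$\mathcal C\ge\frac v{3\nu}\ \text{ on its range},\qquad v\ge1,\qquad\nu\lambda\prec v/\bar\theta.\tag{13}$$

Decompose each factor of $\kappa$ along these projections. This produces $O_\prec(1)$ pieces of the form

$$\sum_i\hat{\mathbb E}\bigotimes_{k=0}^rh_{k,i},\qquad h_{k,i}=Q_{\nu_k}e_{i+o_k}\otimes P_{\lambda_k}\zeta_k.$$

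Let $v_k$ be the value of $v$ for $(\nu_k,\lambda_k)$. Since $D^{r+1}\Psi$ is symmetric, we may relabel the factors of each piece so that $v_0=\min_kv_k$. Integrate by parts in all the other factors. By (4), the piece contributes $\mathbb ED\Psi(x^\theta)[V]$, where

$$V=\sum_i\hat{\mathbb E}\Big[h_{0,i}\,I_r\Big(\bigotimes_{k=1}^r\mathcal C^{-1/2}h_{k,i}\Big)\Big].$$

Note that $V$ is a function of $\Gamma$ alone. We shall prove that

$$\|D\mathbf S(x^\theta)[V]\|\prec\eta/\bar\theta.\tag{14}$$

Let $\mathcal K\subset\{1,\dots,r\}$ be nonempty. By (6), the Gram matrix of the vectors $\bigotimes_{k\in\mathcal K}Q_{\nu_k}e_{i+o_k}$, indexed by $i$, has absolute row sums at most $C\min_{\mathcal K}\nu_k/\prod_{\mathcal K}\nu_k$. Combine this with (13). For real numbers $\alpha_i$ and a scalar function $\omega$ of the $\zeta_k$, we get

$$\Big|\sum_i\alpha_i\hat{\mathbb E}\Big[\omega\bigotimes_{k\in\mathcal K}\mathcal C^{-1/2}h_{k,i}\Big]\Big|^2\le C|\alpha|^2\,\frac{\min_{\mathcal K}\nu_k}{\prod_{\mathcal K}v_k}\,\Big|\hat{\mathbb E}\Big[\omega\bigotimes_{k\in\mathcal K}P_{\lambda_k}\zeta_k\Big]\Big|^2.\tag{15}$$

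We also use the following consequence of the Cauchy–Schwarz inequality, valid for random vectors $A,B$:

$$|\mathbb E[A\otimes B]|^2\le\|\mathbb EAA^*\|_{\rm op}\,\mathbb E|B|^2.\tag{16}$$

To estimate $S^a_J(V)$, apply (15) with

$$\mathcal K=\{1,\dots,r\},\qquad\alpha_i=(Q_{\nu_0}\mathbf 1_J)(i+o_0),\qquad\omega=(P_{\lambda_0}\zeta_0)^a.$$

Then $|\alpha|^2\le4\nu_0$. By (16), the Cauchy–Schwarz inequality and Lemma 1, the last factor in (15) is at most

$$\lambda_0\,\hat{\mathbb E}\prod_{k=1}^r|P_{\lambda_k}\zeta_k|^2\prec\lambda_0\sqrt{\lambda_1\lambda_2}.$$

We also have $\min_{\mathcal K}\nu_k\le\sqrt{\nu_1\nu_2}$. Hence $S^a_J(V)=I_r(A)$, where by (13) and the minimality of $v_0$,

$$|A|^2\prec\frac{\nu_0\lambda_0\sqrt{\nu_1\lambda_1\nu_2\lambda_2}}{v_1v_2}\prec\frac{v_0}{\bar\theta^2\sqrt{v_1v_2}}\le\frac1{\bar\theta^2}.\tag{17}$$

Next, $D\mathbb S^{ab}_J(x^\theta)[V]$ is the sum of two expressions of the form

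$$\sum_{j\in J}S^a_{J_j}(V)\,(c\,\xi^b_j+\Gamma^b_j),$$

where the $J_j$ are intervals and $a,b$ may be interchanged. Since $V$ is independent of $\xi$, Burkholder's inequality and (17) bound the part containing $\xi$ by $O_\prec(|J|^{1/2}/\bar\theta)$.

To the part containing $\Gamma$ we apply (5). By (17), the term of order $r+1$ is $O_\prec(\eta|J|^{1/2}/\bar\theta)$. In the $k$th contraction, the operators $\mathcal C^{-1/2}$ and $\mathcal C^{1/2}$ cancel. Its kernel is therefore the tensor on the left of (15), with $\mathcal K=\{1,\dots,r\}\setminus\{k\}$ and

$$\omega=(P_{\lambda_0}\zeta_0)^a(P_{\lambda_k}\zeta_k)^b,\qquad\alpha_i=\sum_{j\in J}Q_{\nu_k}(i+o_k,j)\,(Q_{\nu_0}\mathbf 1_{J_j})(i+o_0).$$

By (6), the matrix under this sum has bounded absolute row and column sums, so $|\alpha|^2\le C|J|$. The set $\mathcal K$ is nonempty because $r\ge2$; pick $l\in\mathcal K$. By (16) with $A=P_{\lambda_l}\zeta_l$, the last factor in (15) is $O_\prec(\lambda_l)$. The squared norm of the kernel is thus

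$$O_\prec(|J|\nu_l\lambda_l/v_l)=O_\prec(|J|/\bar\theta).$$

This proves (14).

Summing the pieces in (12), we find a random vector $V_\theta$ which does not depend on $f$, satisfies (14), and is such that

$$\frac d{d\theta}\mathbb E\Psi(x^\theta)=\frac1c\big(\mathbb ED\Psi(x^\theta)[V_\theta]+O(n^{-N})\big),\tag{18}$$

uniformly in $f$ and $\theta$.

*Step* 4. The coupling. Let $\mathcal A$ be a nonempty closed set of arrays. By mollification, there is a smooth function $\Delta$, with bounded derivatives and 1-Lipschitz for $\|\cdot\|$, such that $|\Delta-\operatorname{dist}(\cdot,\mathcal A)|\le1$. Let $\varphi$ be smooth and nonincreasing, equal to 1 on $(-\infty,1]$ and to 0 on $[3,\infty)$, with $|\varphi'|\le1$. Put

$$\varrho(\theta)=\eta^2\int_0^\theta\frac{du}{(u+1/n)\sqrt{1-u}},\qquad\Psi_\theta(x)=\varphi\big(\Delta(\mathbf S(x))-\varrho(\theta)\big).$$

Then $\varrho(1)\prec\eta^2$. By (18) and (14),

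$$c\,\frac d{d\theta}\mathbb E\Psi_\theta(x^\theta)\ge-\mathbb E\big(\|D\mathbf S(x^\theta)[V_\theta]\|-\eta^2/\bar\theta\big)_+-Cn^{-N}\ge-C'n^{-N}.$$

Integration over $\theta$ yields

$$\mathbb P(\mathbf S(x^0)\in\mathcal A)\le\mathbb P\big(\operatorname{dist}(\mathbf S(x^1),\mathcal A)\le\varrho(1)+4\big)+Cn^{-N}.$$

This holds for every closed $\mathcal A$. By Strassen's theorem ([8], Theorem 11.6.2), $\mathbf S(x^0)$ and $\mathbf S(x^1)$ can be coupled within distance $\varrho(1)+4$, outside an event of probability $Cn^{-N}$.

Attach $(\xi,Z)$ to the first array and $(g,Z')$ to the second by conditional distributions. The two constants $\mathbb E\mathbf S(Z)$ in (7) cancel, and so

$$\mathbb P(\|\mathbf S(\xi)-\mathbf S(g)\|>n^{3\delta})\le Cn^{-N}.$$

Finally, let $\delta\to0$ and $N\to\infty$ sufficiently slowly as $n\to\infty$. Since $\|\mathbf S(\xi)\|+\|\mathbf S(g)\|\prec n^2$, the theorem follows. $\square$

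**4. Diffusion approximation.** Fix $T>0$, $X_0=x_0$ and $y_0$. Let $\pi_\varepsilon$ be the Prokhorov distance between the laws of $Y^\varepsilon$ and $Y$ on $C([0,T];\mathbb R^\ell)$, equipped with the uniform norm.

THEOREM 2. *Assume $(A_M)$, $(A_S)$ and $(A_G)$.*

(i) *Suppose that $\bar b$ is globally Lipschitz. For each $\varepsilon\in(0,1]$ there is a coupling of $Y^\varepsilon$ and $Y$ such that, for all $\delta,N>0$,*

$$\mathbb P\Big(\sup_{t\le T}|Y^\varepsilon_t-Y_t|>\varepsilon^{1-\delta}\Big)\le C_{\delta,N}\,\varepsilon^N.\tag{19}$$

*In particular, $\pi_\varepsilon\le C_\delta\varepsilon^{1-\delta}$. If also $|F|+|G|\le K(1+|x|^q)$, then for all $p<\infty$,*

$$\Big\|\sup_{t\le T}|Y^\varepsilon_t-Y_t|\Big\|_{L^p}\le C_{p,\delta}\,\varepsilon^{1-\delta}.\tag{20}$$

(ii) *Without the assumption on $\bar b$, there are couplings such that $\varepsilon^{\delta-1}\sup_{t\le T}|Y^\varepsilon_t-Y_t|\to0$ in probability for every $\delta>0$.*

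The drift $\bar b$ is globally Lipschitz if, for instance, $|G|+|\nabla^2_yG|$ or $(1+|y|)|\nabla_y^2G|$ is bounded by $K(1+|x|^q)$.

PROOF OF THEOREM 2. We may take $\varepsilon$ small. Let $n$ be the power of 2 with $T\le n\varepsilon^2<2T$. We begin with (i).

*Step* 1. Localization. Choose $R\ge1$ with $R\prec1$ such that $\{\sup_{t\le T}|Y_t|\ge R-1\}$ is negligible. Let $\chi$ be smooth, equal to 1 on the unit ball and supported in the ball of radius 2. Put $\chi_R=\chi(\cdot/R)$.

Replace $F,G$ by $\chi_RF,\chi_RG$. This multiplies $\bar G$ and $\sigma$ by $\chi_R$, and changes $\bar b$ into

$$\chi_R\bar F+\chi_R^2(\bar b-\bar F)+\chi_R\int\langle\nabla\chi_R,G\rangle\,\bar G\,d\mu.$$

The new $\sigma$ and $\bar b$ have Lipschitz constants bounded uniformly in $R$. It suffices to prove, for the modified system, that

$$\sup_{t\le T}|Y^\varepsilon_t-Y_t|\prec\varepsilon.\tag{21}$$

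Indeed, outside a negligible event neither modified process then leaves the ball of radius $R$, and (19) follows.

All vector fields are now supported in the ball of radius $2R$. The $C^{2\ell+3}$ norms of $F_t,G_t,\bar G_t$ are $O_\prec(1)$. By Sobolev's inequality, a random field $U$ with this support satisfies $\|U\|_{C^k}\prec c$ whenever $\partial^\alpha U(y)\prec c$ uniformly in $y$ for $|\alpha|\le k+1$.

Below, $s,u,t$ denote integers in $[0,n]$, except under integral signs. For $s<t$ we write $\tau=\varepsilon^2(t-s)$.

*Step* 2. The corrected process. Put $y_j=Y^\varepsilon_{\varepsilon^2j}$ and $z_j=y_j+\varepsilon\bar G_j(y_j)$. Taylor's formula in (1) gives

$$y_{j+1}=y_j+\varepsilon\int_j^{j+1}G_t(y_j)\,dt+\varepsilon^2\int_j^{j+1}\Big(F_t+\nabla G_t\int_j^tG_s\,ds\Big)(y_j)\,dt+O_\prec(\varepsilon^3).$$

Expand $\bar G_{j+1}(y_{j+1})$ around $y_j$, and then re-expand around $z_j$. This yields

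$$z_{j+1}=z_j+\varepsilon\xi_j(z_j)+\varepsilon^2\rho_j(z_j)+O_\prec(\varepsilon^3),\tag{22}$$

where

$$\rho_j=\int_j^{j+1}F_t\,dt+\int_j^{j+1}\Big(\int_s^{j+1}\nabla G_t\,dt+\nabla\bar G_{j+1}\Big)G_s\,ds-\nabla\xi_j\,\bar G_j.$$

No derivative in $x$ has been taken. By (2), $\mathbb E_\mu\rho_j=\bar b$.

Let $\Xi_{s,t}=\varepsilon\sum_{s\le j<t}\xi_j$. Apply Burkholder's inequality first to $\sum\xi_j(z_j)$ and then to $\sum(\xi_j(z_j)-\xi_j(z_s))$. We get

$$z_t-z_s\prec\sqrt\tau,\qquad z_t-z_s-\Xi_{s,t}(z_s)\prec\tau.\tag{23}$$

*Step* 3. Coupling of the vector fields. With the Brownian motions of (3), define

$$g_j=\varepsilon^{-1}\sum_k\sigma_k\,\big(W^k_{\varepsilon^2(j+1)}-W^k_{\varepsilon^2j}\big),\qquad\Theta_{s,t}=\varepsilon\sum_{s\le j<t}g_j.$$

The $g_j$ are independent centered Gaussian fields with the covariance of $\xi_0$ under $\mathbb P_\mu$. Since $2\ell+3\ge5$, we have $\|g_j\|_{C^4}\prec1$. We claim that $X$ and $W$ can be coupled so that

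$$\begin{gathered}\Big\|\sum_{s\le j<t}(\xi_j-g_j)\Big\|_{C^2}\prec1,\\ \Big\|\sum_{s\le i<j<t}(\nabla\xi_j\,\xi_i-\nabla g_j\,g_i)\Big\|_{C^1}+\Big\|\sum_{s\le j<t}(\rho_j-\bar b)\Big\|_{C^1}\prec\sqrt{t-s}.\end{gathered}\tag{24}$$

Let $(\varphi_a)_{a\ge1}$ be the real trigonometric orthonormal basis of $\mathbb R^\ell$-valued functions on $[-\pi R,\pi R]^\ell$ with normalized Lebesgue measure, ordered by frequency. Put $\psi_a=a^{-1-2/\ell}\varphi_a$, so that $\|\psi_a\|_{C^2}\le C/a$. For a field $U=\sum_aU^a\psi_a$ supported in the ball of radius $2R$, Parseval's identity gives

$$|U|_*^2:=\sum_aa^2(U^a)^2\le CR^{4\ell+4}\|U\|_{C^{2\ell+2}}^2.$$

Thus $|\xi_j|_*\prec1$. Equality of covariances and equivalence of Gaussian moments give $|g_j|_*\prec1$.

Take $D=n^2$. The terms with $a>D$ contribute $O_\prec(n^{-3})$ to the $C^2$ norm of each $\xi_j$ and $g_j$, so they can be ignored in (24).

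Choose $m\prec1$ so that the absolute regularity coefficient of $X$ at time $m-1$ and $\operatorname{var}(\mu^{x_0}_m-\mu)$ are negligible. There is a stationary version $X'$ which agrees with $X$ after time $m$, outside a negligible event. Let $\xi'_j,\rho'_j$ be the corresponding fields.

Apply Theorem 1 to the first $D$ coordinates of $\xi'$. Extend the coupling to $X$ and $W$ by conditional distributions. Replacing $\xi'$ by $\xi$ changes only the first $m$ terms. This changes $S^a_J$ by $O_\prec(1)$ and, by Burkholder's inequality, changes $\mathbb S^{ab}_J$ by $O_\prec(|J|^{1/2})$. The bounds in (24) involving $g$ now follow from

$$\sum_{a\le D}\|\psi_a\|_{C^2}+\sum_{a,b\le D}\|\nabla\psi_b\,\psi_a\|_{C^1}\prec1.$$

For the remaining bound, fix $y$ and $|\alpha|\le2$. Split $\sum_j\partial^\alpha(\rho'_j-\bar b)(y)$ into residue classes modulo $m$. Each class is within negligible total variation distance of a sequence of independent centered variables. The sum is therefore $O_\prec(\sqrt{t-s})$. Sobolev's inequality and the replacement of the first $m$ terms complete the proof of (24).

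*Step* 4. The Euler flow. Define

$$\phi_j=\mathrm{id}+\varepsilon g_j+\varepsilon^2\bar b,\qquad\phi_{s,t}=\phi_{t-1}\circ\dots\circ\phi_s.$$

This is the Euler scheme for (3) with step $\varepsilon^2$. The usual strong error bound for Lipschitz coefficients gives

$$\max_{j\le n}|Y_{\varepsilon^2j}-\phi_{0,j}(y_0)|\prec\varepsilon.\tag{25}$$

We also need

$$\|\phi_{s,t}-\mathrm{id}\|_{C^3}\prec\sqrt\tau,\qquad\|\phi_{s,t}-\mathrm{id}-\Theta_{s,t}\|_{C^1}\prec\tau.\tag{26}$$

To prove this, fix $y$ and differentiate

$$\phi_{s,t}(y)=y+\sum_{s\le j<t}(\varepsilon g_j+\varepsilon^2\bar b)(\phi_{s,j}(y))$$

up to four times. The terms containing $g_j$ remain martingale differences. The highest derivative of $\phi_{s,j}$ enters linearly, with coefficient $(\varepsilon\nabla g_j+\varepsilon^2\nabla\bar b)(\phi_{s,j}(y))$. Here $g_j$ is independent of $\phi_{s,j}$. The pointwise moments of $\nabla g_j$, and the bound on $\nabla\bar b$, are uniform in $R$.

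Burkholder's inequality, Gronwall's lemma and induction on $|\alpha|$ therefore give $\partial^\alpha(\phi_{s,t}-\mathrm{id})(y)\prec\sqrt\tau$ for $|\alpha|\le4$. It follows that $\partial^\alpha(g_j\circ\phi_{s,j}-g_j)(y)\prec\sqrt\tau$ for $|\alpha|\le2$. A second use of Burkholder's inequality gives $\partial^\alpha(\phi_{s,t}-\mathrm{id}-\Theta_{s,t})(y)\prec\tau$ for these $\alpha$. Sobolev's inequality yields (26).

*Step* 5. Comparison. Define random differential operators by $A^1_{s,t}f=\Xi_{s,t}\cdot\nabla f$ and

$$A^2_{s,t}f=\varepsilon^2\Big(\sum_{s\le j<t}\rho_j+\sum_{s\le i<j<t}\nabla\xi_j\,\xi_i\Big)\cdot\nabla f+\tfrac12\nabla^2f[\Xi_{s,t},\Xi_{s,t}].$$

Define $B^1,B^2$ in the same way, with $(g_j,\bar b)$ in place of $(\xi_j,\rho_j)$. For $s<u<t$, the operator $A^1$ is additive, and

$$A^2_{s,t}-A^2_{s,u}-A^2_{u,t}=A^1_{s,u}A^1_{u,t}.$$

The same relations hold for $B$.

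Put $E^i=A^i-B^i$ and $E=E^1+E^2$. We use (24) together with $\|\Xi_{s,t}\|_{C^1}+\|\Theta_{s,t}\|_{C^1}\prec\sqrt\tau$. The coefficients of $E^1_{s,t}$ are then $O_\prec(\varepsilon)$ in $C^2$, and those of $E^2_{s,t}$ are $O_\prec(\varepsilon\sqrt\tau)$ in $C^1$.

Fix $t^*\le n$ and let $f_t=\phi_{t,t^*}$. For $s<u<t\le t^*$ we have $f_u=f_t\circ\phi_{u,t}$. So (26) gives

$$\|\nabla f_t\|_{C^2}\prec1,\qquad\|f_u-f_t\|_{C^2}\prec\sqrt\tau,\qquad\|f_u-f_t-B^1_{u,t}f_t\|_{C^1}\prec\tau.\tag{27}$$

Set $\Lambda_{s,t}=(E_{s,t}f_t)(z_s)$. Then $\Lambda_{s,t}\prec\varepsilon$. By (22) and Taylor's formula,

$$f_{j+1}(z_{j+1})-f_j(z_j)=f_{j+1}(z_{j+1})-f_{j+1}(\phi_j(z_j))=\Lambda_{j,j+1}+O_\prec(\varepsilon^3).\tag{28}$$

Moreover,

$$\begin{aligned}\Lambda_{s,t}-\Lambda_{s,u}-\Lambda_{u,t}={}&(A^1_{s,u}E^1_{u,t}+E^1_{s,u}B^1_{u,t})f_t(z_s)\\&-E_{s,u}(f_u-f_t)(z_s)-\big[E_{u,t}f_t(z_u)-E_{u,t}f_t(z_s)\big].\end{aligned}$$

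By (27),

$$E_{s,u}(f_u-f_t)(z_s)=E^1_{s,u}B^1_{u,t}f_t(z_s)+O_\prec(\varepsilon\tau).$$

Since $\|E^1_{u,t}f_t\|_{C^2}\prec\varepsilon$ and $\|E^2_{u,t}f_t\|_{C^1}\prec\varepsilon\sqrt\tau$, (23) gives

$$E_{u,t}f_t(z_u)-E_{u,t}f_t(z_s)=A^1_{s,u}E^1_{u,t}f_t(z_s)+O_\prec(\varepsilon\tau).$$

The main terms cancel, and we are left with

$$\Lambda_{s,t}-\Lambda_{s,u}-\Lambda_{u,t}\prec\varepsilon\tau.$$

Bisect $[0,t^*]$ repeatedly. There are $O(\log n)$ generations, and in each generation the values of $\tau$ add up to at most $2T$. Hence $\sum_{j<t^*}\Lambda_{j,j+1}=\Lambda_{0,t^*}+O_\prec(\varepsilon)\prec\varepsilon$. Summing (28), we obtain

$$z_{t^*}-\phi_{0,t^*}(z_0)\prec\varepsilon.$$

Now $z_j-y_j\prec\varepsilon$ and $\nabla\phi_{0,j}\prec1$. Together with (25), this gives $\max_j|Y^\varepsilon_{\varepsilon^2j}-Y_{\varepsilon^2j}|\prec\varepsilon$. Both processes oscillate by $O_\prec(\varepsilon)$ between grid points. This proves (21), and hence (19).

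*Step* 6. The remaining assertions. If $|F|+|G|\le K(1+|x|^q)$, then $\sup_{t\le T}|Y_t^\varepsilon|$ has all its $L^p$ norms $O(1/\varepsilon)$. So (20) follows from (19) and the Cauchy–Schwarz inequality.

For (ii), apply (i) to the system cut off at a fixed radius $R$, whose limiting drift is Lipschitz. For small $\varepsilon$, this gives a coupling of the original processes with

$$\mathbb P\Big(\sup_{t\le T}|Y^\varepsilon_t-Y_t|>\varepsilon^{1-1/R}\Big)\le\mathbb P\Big(\sup_{t\le T}|Y_t|\ge R-1\Big)+1/R.$$

Let $R\to\infty$ sufficiently slowly as $\varepsilon\to0$. $\square$

REMARK 1. Assume $(A_M)$ and only the hypotheses of Theorem 3 in [17], where $G$ is $C^1$ in $y$. Then $(Y^\varepsilon)$ is tight in $C([0,T];\mathbb R^\ell)$, so the conclusions of that theorem hold in the uniform topology.

To see this, cut off at a fixed radius. The first-order version of (22) reads $z_{j+1}=z_j+\varepsilon\xi_j(y_j)+\varepsilon^2r_j$, with $r_j$ bounded in every $L^p$. It uses only the bounds on $F$, $G$ and $\nabla_yG$. Burkholder's inequality on the grid, and (1) between grid points, give $\|Y^\varepsilon_t-Y^\varepsilon_s\|_{L^p}\le C_p|t-s|^{1/2}$. Kolmogorov's criterion then applies. The cut-off can be removed because $\sup_{t\le T}|Y^\varepsilon_t|$ is bounded in probability, by Step 2 of the proof in [17].

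**5. Lower bounds and an example.** We now show that the rate in Theorem 2 cannot be improved under its hypotheses.

THEOREM 3. (i) *Assume $(A_M)$, $(A_S)$, $(A_G)$ and $\bar a(y_0)\ne0$. There is $c>0$ such that, for all small $\varepsilon$, every coupling satisfies*

$$\mathbb P\Big(\sup_{t\le T}|Y^\varepsilon_t-Y_t|>c\,\varepsilon\Big)\ge\frac12.$$

*In particular, if $\bar b$ is globally Lipschitz, then*

$$\lim_{\varepsilon\to0}\frac{\log\pi_\varepsilon}{\log\varepsilon}=1.$$

(ii) *Let $\omega\ge1$ be any function with $\log\omega(\varepsilon)=o(\log(1/\varepsilon))$. There is a system with $d=\ell=1$, satisfying all the assumptions of Theorem* 2(i), *for which*

$$\limsup_{\varepsilon\to0}\frac{\pi_\varepsilon}{\varepsilon\,\omega(\varepsilon)}=\infty.$$

PROOF. (i) Take $t=\kappa^2\varepsilon^2$ with $0<\kappa<1$. As long as $Y^\varepsilon$ stays within distance 1 of $y_0$, its displacement on $[0,t]$ is at most $C\varepsilon\int_0^{\kappa^2}(1+|X_s|^q)\,ds$. By Markov's inequality,

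$$\mathbb P(|Y^\varepsilon_t-y_0|>\kappa^{3/2}\varepsilon)\le C\kappa^{1/2}.$$

On the other hand, $(Y_t-y_0)/\sqrt t$ converges in law to $N(0,\bar a(y_0))$. So

$$\limsup_{\varepsilon\to0}\mathbb P(|Y_t-y_0|\le2\kappa^{3/2}\varepsilon)\le C\kappa^{1/2}.$$

Choose $\kappa$ small and put $c=\kappa^{3/2}$. Strassen's theorem then gives $\pi_\varepsilon\ge c\,\varepsilon$ for small $\varepsilon$, and the limit follows from Theorem 2.

(ii) Choose $\varepsilon_k\downarrow0$ so fast that the numbers $A_k=\omega(\varepsilon_k)\log(1/\varepsilon_k)$ increase to infinity and satisfy $(A_k+1)^k\le\varepsilon_k^{-1/2}$. Take a smooth even function $U$, vanishing on $[-1,1]$, with $0\le U'\le1$ on $\mathbb R_+$ and

$$xU'(x)\le k\ \text{ on }[0,A_k+1]\text{ for every }k,\qquad\lim_{x\to\infty}xU'(x)=\infty.$$

Let $dX_t=-U'(X_t)\,dt+\sqrt2\,dB_t$, $F=0$ and $G(x,y)=x$. This diffusion is elliptic and $xU'(x)\to\infty$, so $(A_M)$ holds by Proposition 1 of [16]. The invariant density is proportional to $e^{-U}$, so $(A_G)$ holds by symmetry. The process $Y-y_0$ is a constant multiple of Brownian motion.

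By construction, $\mu([A_k,A_k+1])\ge c(A_k+1)^{-k}\ge c\,\varepsilon_k^{1/2}$. Put $\varepsilon=\varepsilon_k$ and $s=T/(2\varepsilon^2)$. By $(A_M)$ and the boundedness of $U'$, with probability at least $c'\varepsilon^{1/2}$ the process $X$ stays above $A_k/2$ on $[s,s+1]$. On that event,

$$Y^\varepsilon_{T/2+\varepsilon^2}-Y^\varepsilon_{T/2}\ge\varepsilon A_k/2.$$

The corresponding increment of $Y$ exceeds $\varepsilon A_k/4$ with probability at most $e^{-cA_k^2}=o(\varepsilon)$. Hence, in every coupling, the uniform distance is at least $\varepsilon A_k/8$ with probability at least $c'\varepsilon^{1/2}/2$. Since $\varepsilon A_k=o(\varepsilon^{1/2})$, Strassen's theorem gives

$$\pi_{\varepsilon_k}\ge\tfrac18\,\varepsilon_k\,\omega(\varepsilon_k)\log(1/\varepsilon_k)$$

for large $k$. $\square$

REMARK 2. For bounded coefficients and exponentially mixing $X$, one may expect the loss in Theorem 2 to be a power of $\log(1/\varepsilon)$. We have not proved this. Theorem 3(ii) shows that it is false under $(A_M)$, $(A_S)$ and $(A_G)$ alone.
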